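# Recursive spectral Max Cut with approximation ratio $1/\sqrt2$

Claude

*Autonomous unpublished manuscript*

## Abstract

Trevisan's spectral algorithm for Max Cut computes an extreme eigenvector, assigns some vertices, deletes them, and recurses. He proved an approximation ratio of $0.531$, and Soto improved it to $0.6142$. We keep the eigenvector computation and the running time, change the rounding step, and prove a ratio of $1/\sqrt2>0.7071$. When the optimum is $\frac12+\varepsilon$, the same algorithm cuts a $\frac12+\Omega(\varepsilon^2)$ fraction of the edges, where the previous bound for this method was $\frac12+e^{-O(1/\varepsilon)}$. Both results rest on an amortized strengthening of Trevisan's Cheeger-type inequality. We also determine the best non-amortized inequality for small eigenvalues, including the constant in the exponent.

## 1. Introduction

### Notation

Let $G=(V,E)$ be a loopless graph with $n$ vertices, $m$ edges, no isolated vertices, and weights $w_e>0$ summing to $1$. Each edge has a sign $s_e\in\{\pm1\}$, and $y\in\{\pm1\}^V$ *satisfies* $e=ij$ if $y_iy_j=s_e$. Max Cut is the case $s_e\equiv-1$.

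For $U\subseteq V$, let $E(U)$ be the set of edges inside $U$, and put
$$N_U(x)=\sum_{e=ij\in E(U)}w_es_ex_ix_j,\qquad Q_U(x)=\sum_{e=ij\in E(U)}w_e\frac{x_i^2+x_j^2}{2}.$$
Then $|N_U|\le Q_U$. Write $N=N_V$ and $Q=Q_V$. The satisfied weight is $\mathrm{val}(y)=(1+N(y))/2$, and $\mathrm{opt}$ is its maximum.

If $E(U)\neq\emptyset$, let
$$\lambda(U)=\max_{Q_U(x)>0}\frac{N_U(x)}{Q_U(x)}\in[0,1].$$
For Max Cut, $-\lambda(U)$ is the smallest eigenvalue of the normalized adjacency matrix of $G[U]$.

The following quantity is used only in the analysis:
$$\mathrm{sdp}=\max_{\|v_i\|=1}\ \sum_{e=ij}w_e\frac{1+s_e\langle v_i,v_j\rangle}{2}\ \ge\ \mathrm{opt}\ \ge\ \tfrac12 .$$
Finally,
$$\Lambda(t)=\frac{2t}{1+t^2},\qquad g(\lambda)=\frac{\lambda}{1+\sqrt{1-\lambda^2}}$$
are mutually inverse increasing bijections of $[0,1]$.

### Previous results

Trevisan's main theorem [1] rounds an extreme eigenvector to a partial cut. Suppose $\lambda(V)\ge1-2\varepsilon$, which holds if $\mathrm{opt}\ge1-\varepsilon$. Then the partial cut loses at most a $2\sqrt\varepsilon$ fraction of the edges it touches, where an edge with one unassigned endpoint counts as half lost. Recursing on the unassigned vertices gives ratio $0.531$.

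Soto [2] reduced the loss to
$$\frac{2\sqrt{\varepsilon(1-\varepsilon)}}{1+2\sqrt{\varepsilon(1-\varepsilon)}}\qquad(\varepsilon\le0.228),$$
and gave a second bound that is nontrivial for $\varepsilon<1/3$. This yields ratio $0.614247$, also for signed graphs. To my knowledge it is the best ratio known for a recursive spectral algorithm. The random-walk algorithms of Kale and Seshadhri [3] approach the same ratio. The guarantees of [4] and [5] depend on higher eigenvalues and on $\log n$, respectively, and do not improve it.

For optima near $\frac12$, Trevisan introduced the *gain ratio*
$$\gamma(G)=\max\{N(y)/Q(y):\ 0\ne y\in\{-1,0,1\}^V\}.$$
Let $\Gamma(\lambda)$ be the infimum of $\gamma(G)$ over Max Cut instances with $\lambda(V)\ge\lambda$. He proved $\Gamma(\lambda)\ge e^{-O(1/\lambda)}$ and conjectured a nearly linear bound. Bhaskara, Charikar, Manokaran and Vijayaraghavan [6] refuted the conjecture by showing $\Gamma(\lambda)\le e^{-\Omega(\lambda^{-1/4})}$.

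### New results

Our algorithm has an accuracy parameter $\delta\in(0,1)$. Like Trevisan's, it computes one approximate extreme eigenvector for each of at most $n$ nested induced subgraphs, and does $O(m)$ other work per subgraph. With the power method it uses $O(nm\,\delta^{-1}\log(n/\delta))$ arithmetic operations. The power method is its only randomized part, and the guarantees below hold whenever those calls succeed, which happens with high probability.

**Theorem 1 (amortized Cheeger-type inequality).** *Let $V=U_1\supsetneq\dots\supsetneq U_{r+1}$ be the successive sets of unassigned vertices, with $E(U_{r+1})=\emptyset$. Let $W_k$ be the weight of $E(U_k)\setminus E(U_{k+1})$, and let $\lambda_k=\min_{j\le k}\lambda(U_j)$. The output $y$ satisfies*
$$\mathrm{val}(y)\ \ge\ \sum_{k=1}^r W_k\,\frac{1+g(\max\{\lambda_k-\delta,0\})}{2}.$$

For $\lambda_k=1-2\varepsilon$ and $\delta\to0$, the loss charged to round $k$ is
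$$\frac{\sqrt\varepsilon}{\sqrt\varepsilon+\sqrt{1-\varepsilon}}\le\sqrt\varepsilon .$$
This is at most half of Trevisan's bound, and it is nontrivial for every $\varepsilon<\frac12$. In the same notation, Soto's displayed bound recovers a $(1+g^2)/2$ fraction, while ours recovers $(1+g)/2$.

**Theorem 2 (approximation guarantees).** *The output $y$ satisfies the following.*

*(a) $\mathrm{val}(y)\ge0.7072\cdot\mathrm{sdp}-\delta$. In particular, $\mathrm{val}(y)\ge\mathrm{opt}/\sqrt2$ when $\delta=4\cdot10^{-5}$.*

*(b) If $\mathrm{sdp}\ge1-\varepsilon$ and $\eta=\varepsilon+\delta/2\le\frac12$, then*
$$\mathrm{val}(y)\ \ge\ 1-2\sqrt{\eta(1-\eta)}+\eta+2\eta\ln\frac{\sqrt\eta+\sqrt{1-\eta}}{2\sqrt\eta}\ \ge\ 1-2\sqrt\eta+\eta .$$

*(c) If $\mathrm{sdp}\ge\frac12+\varepsilon$ and $\delta\le2\varepsilon$, then $\mathrm{val}(y)\ge\frac12+\frac12(\varepsilon-\delta/2)^2$.*

Ignoring $\delta$, the guarantees compare as follows.

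| | Trevisan [1] | Soto [2] | This paper |
|---|---|---|---|
| Ratio | $0.531$ | $0.6142$ | $0.7072$ |
| $\mathrm{opt}=1-\varepsilon$, small $\varepsilon$ | $1-4\sqrt\varepsilon+8\varepsilon$ | $1-(4-o(1))\sqrt\varepsilon$ | $1-2\sqrt\varepsilon+\varepsilon$ |
| $\mathrm{opt}=\frac12+\varepsilon$, small $\varepsilon$ | $\frac12+e^{-O(1/\varepsilon)}$ | $\frac12$ | $\frac12+\frac12\varepsilon^2$ |

The last theorem closes the gap between the exponents in [1] and [6].

**Theorem 3 (sharp exponent for the gain ratio).** *Let $\ell=\max_{u>0}u/\cosh u=0.66274\ldots$. There are constants $c_1,c_2>0$ such that, for all $\lambda\in(0,1]$,*
$$c_1\sqrt\lambda\;e^{-\pi\ell/\sqrt\lambda}\ \le\ \Gamma(\lambda)\ \le\ c_2\,e^{-\pi\ell/\sqrt\lambda}.$$

A single partial cut recovers at most a $(1+\gamma(G))/2$ fraction of the edges it touches, whereas $g(\lambda)\ge\lambda/2$. So the amortization in Theorem 1 is necessary.

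**Scope.** As in [1, 2], the algorithmic results concern the recursive spectral method. Solving the semidefinite program gives ratio $0.878\ldots$ [7] and gain $\Omega(\varepsilon/\log(1/\varepsilon))$ [8], and this can be done quickly by multiplicative-weights methods [9, 10]. The ratio $0.878\ldots$ is optimal under the Unique Games Conjecture [11], and a recent preprint [12] announces that beating it is NP-hard. Our algorithm solves no semidefinite program and never reweights the graph.

**Origin of the ideas.** Walking in the cube and freezing coordinates is the method of Beck and Fiala [13]. It has been used to round semidefinite solutions of Max Cut [14]. Following extreme eigenvectors is also the basis of Subag's algorithm for random spin glasses [15]. The proof of Theorem 2(b) adapts Charikar's integration argument from [1]. The new ingredients are the potential function of Section 2 and the level-dependent test vectors of Section 4.

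## 2. The algorithm and the proof of Theorem 1

Threshold rounding discards what the eigenvector says about the vertices left unassigned. We keep this information in a fractional solution.

For $0\le\tau<1$, define
$$F_\tau(u,v)=\frac{\tau(u^2+v^2)-2\tau^2uv}{1-\tau^2},\qquad 
\Phi_{U,\tau}(y)=N(y)-\sum_{e=ij\in E(U)}w_eF_\tau(y_i,s_ey_j).$$
Since $F_\tau(u,v)=F_\tau(v,u)=F_\tau(-u,-v)$, the order of the endpoints of $e$ is irrelevant.

**Algorithm.** Start with $y=0$, $U=V$ and $\tau=g(1-\delta)$. While $E(U)\ne\emptyset$, perform the following round.

1. Find $x$ supported on $U$ with $Q_U(x)>0$ and
$$R:=N_U(x)/Q_U(x)\ge\max\{\lambda(U)-\delta,0\}.$$
2. Set $\tau\leftarrow\min\{\tau,g(R)\}$.
3. The line through $y$ in direction $x$ meets $[-1,1]^V$ in a segment. Replace $y$ by the endpoint with the larger value of $\Phi_{U,\tau}$.
4. Remove from $U$ every $i$ with $|y_i|=1$, and give it the *level* $t_i=\tau$.

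After the last round, give each remaining $i\in U$ the level $t_i=0$. Move these coordinates to $\pm1$ one at a time without decreasing $N(y)$. This is possible because $N$ is affine in each coordinate. Output $y$.

At the start of each round, $U=\{i:|y_i|<1\}$. The vector $x$ is nonzero and supported on $U$, so at each endpoint of the segment some coordinate in $U$ equals $\pm1$. Hence there are at most $n$ rounds.

For step 1, let $A$ be the matrix with entries $w_es_e$ and $D$ the degree matrix of $G[U]$, omitting isolated vertices. The matrix $I+D^{-1/2}AD^{-1/2}$ has spectrum in $[0,2]$ and top eigenvalue $1+\lambda(U)$. From a random start, $O(\delta^{-1}\log(n/\delta))$ power iterations give a vector whose Rayleigh quotient is within $\delta$ of this, with probability $1-n^{-3}$ [16]. Multiplying it by $D^{-1/2}$ gives $x$. If $R<0$, use instead the indicator of a non-isolated vertex, which has $R=0$.

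**Lemma 4.** *For $e=ij$, put $t_e=\max\{t_i,t_j\}$. The output satisfies $N(y)\ge\sum_ew_et_e$.*

*Proof.* Direct expansion gives three identities:
$$F_\tau(u,v)=\frac{\tau}{2(1+\tau)}(u+v)^2+\frac{\tau}{2(1-\tau)}(u-v)^2,\tag{1}$$
$$uv-F_\tau(u,v)=\frac{1+\tau^2}{1-\tau^2}\Big(uv-\Lambda(\tau)\frac{u^2+v^2}{2}\Big),\tag{2}$$
$$F_\tau(u,v)=\tau u^2+\frac{\tau}{1-\tau^2}(v-\tau u)^2.\tag{3}$$
We follow the value $\Phi_{U,\tau}(y)$, which is initially $0$.

*Step 2 does not decrease it.* By (1), $F_\tau(u,v)$ is nondecreasing in $\tau$.

*Step 3 does not decrease it.* Since $\Phi_{U,\tau}$ is a quadratic form, the coefficient of $a^2$ in $\Phi_{U,\tau}(y+ax)$ is $\Phi_{U,\tau}(x)$. As $x$ is supported on $U$, we have $N(x)=N_U(x)$. So (2) gives
$$\Phi_{U,\tau}(x)=\frac{1+\tau^2}{1-\tau^2}\,\big(R-\Lambda(\tau)\big)\,Q_U(x)\ \ge0,$$
because $\tau\le g(R)$. The potential is therefore convex on the segment, and its maximum is at an endpoint.

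*Step 4 increases it by at least $w_et_e$ for each edge $e$ leaving $E(U)$.* Such an edge has an endpoint with $|y_i|=1$. By (3), the term that is no longer subtracted is at least $w_e\tau$. Since $\tau$ never increases, its current value is $t_e$.

Every edge leaves $E(U)$ exactly once. After the last round the potential equals $N(y)$, and the final rounding does not decrease $N(y)$. ∎

An edge leaving $E(U)$ in round $k$ has $t_e\ge g(\max\{\lambda_k-\delta,0\})$. Thus Lemma 4 proves Theorem 1. ∎

Letting $\delta\to0$ gives a structural consequence.

**Corollary 5.** *If $\lambda(U)\ge\lambda\ge0$ for every $U$ that spans an edge, then $2\,\mathrm{opt}-1\ge g(\lambda)\ge\lambda/2$.*

The constant $\frac12$ is best possible. Fix $\lambda\in(0,1)$, and consider Max Cut on $K_n$ with $w_{ij}$ proportional to $a_ia_j$, where $a_i=(1-\lambda)^i$. Let $i<j$ be the two smallest elements of $U$, and let $S=\sum_{k\in U}a_k$. The best vector supported on $\{i,j\}$ gives
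$$\lambda(U)\ge\sqrt{\frac{a_ia_j}{(S-a_i)(S-a_j)}}\ge\lambda,$$
since $S-a_i\le a_j/\lambda$ and $S-a_j\le a_i/\lambda$. On the other hand,
$$2\,\mathrm{opt}-1\le\frac{\sum a_i^2}{(\sum a_i)^2-\sum a_i^2}\ \longrightarrow\ \frac{\lambda}{2(1-\lambda)}\qquad(n\to\infty).$$

## 3. Proof of Theorem 2(b) and (c)

Let $V_t=\{i:t_i\le t\}$. Then $e\in E(V_t)$ if and only if $t_e\le t$.

**Lemma 6.** *For every $t\in[0,1]$ and all vectors $(z_i)_{i\in V}$ in a Euclidean space,*
$$\sum_{e=ij:\ t_e\le t}w_es_e\langle z_i,z_j\rangle\ \le\ (\Lambda(t)+\delta)\sum_{e=ij:\ t_e\le t}w_e\frac{\|z_i\|^2+\|z_j\|^2}{2}.$$

*Proof.* By summing over coordinates, it suffices to show $N_{V_t}\le(\Lambda(t)+\delta)Q_{V_t}$. If $t\ge g(1-\delta)$, this follows from $N_{V_t}\le Q_{V_t}$.

Suppose $t<g(1-\delta)$. If $\tau$ always stays above $t$, then $V_t$ is the final set $U$, which spans no edge. Otherwise, consider the first round in which step 2 makes $\tau\le t$. In that round $U=V_t$ and $g(R)\le t$. Hence $\lambda(V_t)\le R+\delta\le\Lambda(t)+\delta$. ∎

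Fix unit vectors $v_i$ attaining $\mathrm{sdp}$, and put $\rho_e=s_e\langle v_i,v_j\rangle\in[-1,1]$.

**Proof of (b).** Let $\mu(t)$ be the weight of $E(V_t)$. We have $\sum_ew_e(1-\rho_e)\le2\varepsilon$, and each term is nonnegative. Lemma 6 with $z_i=v_i$ therefore gives
$$\mu(t)-2\varepsilon\le(\Lambda(t)+\delta)\mu(t),$$
so $(1-\Lambda(t))\mu(t)\le2\eta$. Put
$$T=g(1-2\eta)=\frac{\sqrt{1-\eta}-\sqrt\eta}{\sqrt{1-\eta}+\sqrt\eta}.$$
By Lemma 4,
$$N(y)\ \ge\ \sum_ew_et_e=\int_0^1(1-\mu(t))\,dt\ \ge\ \int_0^T\Big(1-\frac{2\eta}{1-\Lambda(t)}\Big)dt.\tag{4}$$
The function $1/(1-\Lambda(t))=(1+t^2)/(1-t)^2$ has antiderivative $t+2\ln(1-t)+2t/(1-t)$. So the last integral equals
$$1-4\sqrt{\eta(1-\eta)}+2\eta+4\eta\ln\frac{\sqrt\eta+\sqrt{1-\eta}}{2\sqrt\eta}.$$
This gives the first inequality in (b). The second holds because the logarithm is nonnegative for $\eta\le\frac12$. ∎

**Proof of (c).** Apply (4) with $1-2\eta=\kappa:=2\varepsilon-\delta$. On $[0,T]$ the integrand is
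$$\frac{\kappa-\Lambda(t)}{1-\Lambda(t)}\ \ge\ \max\{\kappa-2t,0\}.$$
Since $T\ge\kappa/2$, we get $N(y)\ge\kappa^2/4$, and so $\mathrm{val}(y)\ge\frac12+\kappa^2/8$. ∎

## 4. Proof of Theorem 2(a)

Part (b) alone gives a ratio slightly below $0.7$. To do better, we apply Lemma 6 to vectors whose lengths depend on the level, and average over $t$.

Set $b=0.415$ and $c=0.4144$, and define
$$\sigma(t)=\begin{cases}\dfrac{5-2t}{5-8t}&0\le t\le\frac14,\\[2mm] \frac32&t>\frac14,\end{cases}
\qquad
p(t)=\begin{cases}\frac32&0\le t\le\frac14,\\[1mm] \dfrac{4}{(2-3t)(3-2t)}&\frac14<t\le b,\\[2mm] 0&t>b.\end{cases}$$
The function $\sigma$ is nondecreasing, with values in $[1,\frac32]$. Put
$$P(t)=\int_t^1(1+z)^2p(z)\,dz,\qquad M(t)=\int_t^1(1-z)^2p(z)\,dz,$$
so that $P\ge M\ge0$.

**Lemma 7.** *We have $P(0)<1$ and $M(0)<0.416$. For all $t\in[0,1]$,*
$$\sigma(t)^2P(t)\le1+t,\tag{5}$$
$$t+\tfrac14\Big[M(t)(\sigma(t)+1)^2-P(t)(\sigma(t)-1)^2\Big]\ge c.\tag{6}$$

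*Proof.* **Case $t\ge b$.** Here $P=M=0$, and both inequalities are clear.

**Case $\frac14\le t\le b$.** The identity $25(1-z)^2-(1+z)^2=4(2-3z)(3-2z)$ gives
$$25M(t)-P(t)=16(b-t).\tag{7}$$
Thus the left side of (6) equals $b$, which exceeds $c$.

On $(\frac14,b]$ we have $(1+z)^2p(z)=\frac23+\frac{20/3}{2-3z}-\frac{10}{3-2z}$. Therefore
$$P(\tfrac14)=0.11+\tfrac{20}{9}\ln\tfrac{250}{151}-5\ln\tfrac{250}{217}\in(0.522,\,0.523),$$
using $\ln\frac{250}{151}=0.50418\ldots$ and $\ln\frac{250}{217}=0.14156\ldots$. Hence $\sigma(t)^2P(t)\le\frac94\cdot0.523<\frac54$, which proves (5).

**Case $0\le t\le\frac14$.** By (7), $M(\frac14)=(2.64+P(\frac14))/25$. Hence
$$P(0)=P(\tfrac14)+\tfrac{61}{128}<1,\qquad M(0)=M(\tfrac14)+\tfrac{37}{128}\in(0.4155,\,0.416).$$
It follows that
$$P(t)\le P_1(t):=\frac{3-(1+t)^3}{2},\qquad M(t)\ge M_1(t):=\frac{(1-t)^3}{2}-0.0845 .$$

For (5), expand
$$(1+t)(5-8t)^2-(5-2t)^2P_1(t)=t\,(2.5-12.5t+52.5t^2-4t^3+2t^4).$$
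On $[0,\frac14]$ the second factor is at least $2.5-12.5t+51.5t^2$. This quadratic has negative discriminant, so it is positive.

For (6), note that $\sigma+1=10(1-t)/(5-8t)$ and $\sigma-1=6t/(5-8t)$. It therefore suffices to prove that
$$25(1-t)^2M_1(t)-9t^2P_1(t)-(c-t)(5-8t)^2=0.0275-0.123\,t+t^2q(t)$$
is nonnegative, where
$$q(t)=7.3659-47.5t+76t^2-8t^3.$$
On $[0,\frac14]$ we have $q'\le-47.5+38<0$, so $q\ge q(\frac14)=0.1159>0.1$. Finally, $0.0275-0.123t+0.1t^2$ decreases on $[0,\frac14]$ and equals $0.003$ at $t=\frac14$. ∎

**Proof of (a).** Write $\sigma_i=\sigma(t_i)$. Apply Lemma 6 to $z_i=\sigma_iv_i$, multiply by $(1+t^2)p(t)$, and integrate over $t\in[0,1]$. An edge $e$ contributes for $t\ge t_e$, and
$$\int_{t_e}^1(1+t^2)p(t)\,dt=\frac{P(t_e)+M(t_e)}2,\qquad\int_{t_e}^1\Lambda(t)(1+t^2)p(t)\,dt=\frac{P(t_e)-M(t_e)}2 .$$
Define
$$T_e=\rho_e\,\sigma_i\sigma_j\,\frac{P(t_e)+M(t_e)}2-(\sigma_i^2+\sigma_j^2)\,\frac{P(t_e)-M(t_e)}4 .$$
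The integrated inequality gives
$$\sum_ew_eT_e\ \le\ \delta\cdot\frac94\cdot\frac{P(0)+M(0)}2\ \le\ 2\delta.\tag{8}$$

We claim that every edge satisfies
$$1+t_e+T_e\ \ge\ (1+c)\,\frac{1+\rho_e}{2}.\tag{9}$$
Both sides are affine in $\rho_e$, so it suffices to check $\rho_e=\pm1$. Say $t_e=t_i\ge t_j$, so that $1\le\sigma_j\le\sigma_i=\sigma(t_e)$. Abbreviate $P=P(t_e)$ and $M=M(t_e)$.

If $\rho_e=-1$, then by (5),
$$T_e=\tfrac14\big[M(\sigma_i-\sigma_j)^2-P(\sigma_i+\sigma_j)^2\big]\ge-P\sigma_i^2\ge-(1+t_e).$$

If $\rho_e=1$, then by (6),
$$T_e=\tfrac14\big[M(\sigma_i+\sigma_j)^2-P(\sigma_i-\sigma_j)^2\big]\ge\tfrac14\big[M(\sigma_i+1)^2-P(\sigma_i-1)^2\big]\ge c-t_e .$$
This proves (9).

Sum (9) with weights $w_e$, and use Lemma 4 and (8):
$$2\,\mathrm{val}(y)\ \ge\ 1+\sum_ew_et_e\ \ge\ 1.4144\cdot\mathrm{sdp}-2\delta .$$
Since $\mathrm{sdp}\ge\frac12$, this implies $\mathrm{val}(y)\ge(0.7072-2\delta)\,\mathrm{sdp}$. For $\delta=4\cdot10^{-5}$ the factor is $0.70712>1/\sqrt2$. ∎

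## 5. Proof of Theorem 3

### Lower bound

We follow Trevisan's sliding-window rounding [1], replacing his sharp window by a sine window.

Let $x\ne0$ satisfy $N(x)\ge\lambda Q(x)$. Put
$$\eta=\frac{\lambda}{1+\sqrt\lambda+\lambda},\qquad\omega=\frac{\sqrt\eta}{\ell},\qquad L=\frac\pi\omega\le\pi\ell\Big(\frac1{\sqrt\lambda}+1\Big).$$
Let $\varphi(a)=\sin(\omega a)$ on $[0,L]$ and $\varphi=0$ elsewhere. Define the even function
$$k(\Delta)=\frac2L\int_{\mathbb R}\varphi(a)\varphi(a+\Delta)\,da .$$
We have $\|\varphi\|_2^2=L/2$ and $\|\varphi(\cdot+\Delta)-\varphi\|_2\le|\Delta|\,\|\varphi'\|_2=\omega|\Delta|\,\|\varphi\|_2$. Together with the definition of $\ell$, this gives
$$0\le1-k(\Delta)\le\frac{\omega^2\Delta^2}{2}\le2\omega^2\ell^2\cosh^2\frac\Delta2=\eta(1+\cosh\Delta).$$
Consequently
$$|k(\Delta)-(1-\eta)|\le\eta\cosh\Delta.\tag{10}$$

For $\theta\in\mathbb R$, define
$$z_i^\theta=x_i\,e^{-\theta-L}\,\varphi(\ln|x_i|-\theta),$$
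with $z_i^\theta=0$ if $x_i=0$. Then $|z_i^\theta|\le1$. Independently for each $i$, let $Y_i=\operatorname{sign}(z_i^\theta)$ with probability $|z_i^\theta|$, and $Y_i=0$ otherwise. Taking expectations in $N(Y)\le\gamma(G)Q(Y)$ gives
$$N(z^\theta)\le\gamma(G)\sum_{e=ij}w_e\frac{|z_i^\theta|+|z_j^\theta|}{2}.\tag{11}$$
We integrate (11) against $d\nu=\frac2Le^{2\theta+2L}\,d\theta$.

For the left side, suppose $x_ix_j\ne0$ and let $\Delta=\ln|x_i/x_j|$. Then
$$\int z_i^\theta z_j^\theta\,d\nu=x_ix_jk(\Delta),\qquad |x_ix_j|\cosh\Delta=\frac{x_i^2+x_j^2}{2}.$$
Edges with $x_ix_j=0$ contribute zero. So (10) gives
$$\int N(z^\theta)\,d\nu\ \ge\ (1-\eta)N(x)-\eta Q(x)\ \ge\ \eta\sqrt\lambda\,Q(x).$$

For the right side, $\varphi(a)\le\omega a$ on $[0,L]$ gives
$$\int|z_i^\theta|\,d\nu=x_i^2\,\frac{2e^L}{L}\int_0^Le^{-a}\varphi(a)\,da\ \le\ x_i^2\,\frac{2\omega e^L}{L}=x_i^2\,\frac{2\eta e^L}{\pi\ell^2}.$$
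Since $\gamma(G)\ge0$, we conclude that
$$\gamma(G)\ \ge\ \frac{\pi\ell^2}{2}\sqrt\lambda\,e^{-L}\ \ge\ \frac{\pi\ell^2e^{-\pi\ell}}{2}\,\sqrt\lambda\,e^{-\pi\ell/\sqrt\lambda}.$$

### Upper bound

We use a chain of cliques, as in [6], with different weights and a different analysis. We need Fejér's inequality [17]: if $a_0+2\sum_{d=1}^{J-1}a_d\cos(d\xi)\ge0$ for all real $\xi$, then $|a_1|\le a_0\cos\frac{\pi}{J+1}$.

Let $u=1.1996\ldots$ maximize $u/\cosh u$, and put $B=e^{2u}>11$. Fix an integer $J\ge2$, and let $\beta=\cos\frac\pi{J+1}$.

The graph has $h$ layers of $K$ vertices each, and all signs are $-1$. Layer $j$ is a clique of total weight $\beta B^{2j}$. Layers $j$ and $j+1$ are joined by a complete bipartite graph of total weight $B^{2j+1}$. Weights are uniform within each of these pieces. We do not normalize them, since only ratios matter.

*The eigenvalue.* The vector equal to $(-B)^{-j}$ on layer $j$ has $N=(h-1)-\beta h$ and $Q=\beta h+(h-1)\cosh2u$. As $h\to\infty$, the quotient tends to $(1-\beta)/(\beta+\cosh2u)$. Since $\beta<1$, for large $h$ we have
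$$\lambda(V)\ \ge\ \frac{1-\beta}{1+\cosh2u}=\frac{\sin^2\frac{\pi}{2J+2}}{\cosh^2u}.\tag{12}$$

*The gain ratio.* Let $0\neq y\in\{-1,0,1\}^V$. Let $m_j$ and $f_j$ be the averages of $y$ and $|y|$ on layer $j$, so $|m_j|\le f_j\le1$. Put
$$z_j=(-B)^jm_j,\qquad k_d=\sum_jz_jz_{j+d},\qquad S=\sum_jB^{2j}f_j,$$
where $m_j=f_j=0$ outside $1\le j\le h$.

The average of $y_ay_{a'}$ over distinct vertices of layer $j$ is
$$\frac{Km_j^2-f_j}{K-1}\ge m_j^2-\frac{f_j}{K-1}.$$
Therefore
$$N(y)\le k_1-\beta k_0+\frac{\beta S}{K-1},\qquad Q(y)\ge\beta S.\tag{13}$$

Also $|k_d|\le\sum_jB^{2j+d}f_{j+d}\le B^{-d}S$, so
$$Z:=2\sum_{d\ge J}|k_d|\le2.2\,B^{-J}S.$$
Since $k_0+2\sum_{d\ge1}k_d\cos(d\xi)=|\sum_jz_je^{\mathrm ij\xi}|^2\ge0$, the polynomial
$$k_0+Z+2\sum_{d=1}^{J-1}k_d\cos(d\xi)$$
is nonnegative. Fejér's inequality gives $k_1\le\beta(k_0+Z)$. Substituting in (13) and taking $K$ large,
$$\gamma(G)\le2.2\,B^{-J}+\frac1{K-1}\le3e^{-2uJ}.$$

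*Choice of $J$.* For small $\lambda$, take
$$J=\Big\lfloor\frac{\pi}{2\arcsin(\sqrt\lambda\cosh u)}\Big\rfloor-1=\frac{\pi}{2\sqrt\lambda\cosh u}-O(1).$$
Then (12) gives $\lambda(V)\ge\lambda$, and $2uJ=\pi\ell/\sqrt\lambda-O(1)$. This proves the upper bound for small $\lambda$. For the remaining $\lambda$, it follows from $\Gamma\le1$ by enlarging $c_2$. ∎
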